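\documentclass[]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathcal F}
\newcommand{\fsd}{F_{\sigma\delta}}
\newcommand{\baire}{\omega^\omega}
\newcommand{\cantor}{2^\omega}

\begin{document}

\title{Absolute $\F$-Borel classes via convergent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 54H05; Secondary 54D35, 54G20.}
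\footnotetext{\emph{Key words and phrases}: $\F$-Borel set, absolute complexity, compactification, almost disjoint family.}}

\begin{abstract}
We give a short proof of Kovařík's theorem that for each even $4\le\alpha<\omega_1$ some $\fsd$ space is absolutely $\F_{\alpha+1}$ but not absolutely $\F_\alpha$. From an analytic subset $A$ of the Cantor set we build an $\fsd$ space whose absolute $\F$-Borel class equals the class of $A$. The argument does not use Talagrand's example of a non-absolute $\fsd$ space, and it reproves the existence of such a space.
\end{abstract}

\section{Introduction}\label{section: introduction}

A subset of a topological space is \emph{$\F$-Borel} if it can be produced from closed sets by repeatedly forming countable unions and countable intersections. The number of steps needed to produce a space $X$ inside one of its compactifications may depend on the compactification. Kovařík \cite{Ko1}, building on an example of Talagrand \cite{Ta}, constructed a transfinite scale of $\fsd$ spaces for which the worst case is known exactly.

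The purpose of this note is to prove his theorem by a different and much shorter argument. The main results are Theorem \ref{theorem: main} and Corollary \ref{corollary: two ordinals}; both are derived from the transfer principle in Theorem \ref{theorem: transfer}.

The rest of this section fixes the terminology and discusses earlier work. Section \ref{section: sets} lists the facts about $\F$-Borel sets that we need. Section \ref{section: upper} gives upper estimates for a class of spaces with one non-isolated point. In Section \ref{section: examples} we construct the examples, estimate their complexity from below and deduce the main results.

All spaces are Tychonoff, and limit ordinals count as even. We number the classes as in \cite{Ko1}.

\begin{definition}[$\F$-Borel classes]
For a space $Y$, let $\F_1(Y)$ be the family of its closed subsets. For $2\le\gamma<\omega_1$, let $\F_\gamma(Y)$ consist of the countable unions (if $\gamma$ is even) or the countable intersections (if $\gamma$ is odd) of members of $\F_{<\gamma}(Y):=\bigcup_{1\le\xi<\gamma}\F_\xi(Y)$. Thus $\F_2=F_\sigma$ and $\F_3=\fsd$.
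\end{definition}

\begin{definition}[Complexity and absolute complexity]
A space $X$ is an \emph{$\F_\gamma$ space} if $X\in\F_\gamma(cX)$ for some compactification $cX$. It is an \emph{absolute $\F_\gamma$ space} if $X\in\F_\gamma(Y)$ for every space $Y$ containing $X$ as a subspace. The lowest class with the first (second) property is the \emph{complexity} (\emph{absolute complexity}) of $X$.
\end{definition}

In \cite{Ko1}, absoluteness is tested only on spaces $Y$ in which $X$ is dense. This makes no difference below: our upper estimates hold in every $Y$, and our lower estimates are witnessed by compactifications.

Frolík \cite{Fr} asked which $\fsd$ spaces are absolutely $\fsd$. The hereditarily Lindelöf ones are \cite{KK}, but Talagrand \cite{Ta} found an $\fsd$ space which is not even $\F$-Borel in one of its compactifications. A second non-absolute example appears in \cite[Remark 6.1]{AAM}. By contrast, the Borel classes built from the algebra generated by open sets are absolute \cite{HS}.

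Kovařík's theorem \cite[Theorem 5.14]{Ko1} is proved with Talagrand's spaces, which are defined from almost disjoint families of `brooms' in $\baire$. The lower estimate is quoted from \cite{Ta}. The upper estimate uses a hierarchy of brooms, a rank on trees and a parametrization of $\F$-Borel sets by admissible mappings. The memoir \cite{Ko2} reworks both estimates, again for broom spaces, and extends the theorem to the additive classes. It also shows that every closed interval of classes from $\fsd$ upwards is the set of complexities attained by some space.

We replace brooms by convergent sequences. Our space consists of a subset $D$ of a compact metrizable space $M$, made discrete, and one further point $\infty$. Neighborhoods of $\infty$ omit finitely many points and finitely many chosen sequences, each converging to a point of $M\setminus D$. Consequently, in any larger space, a point other than $\infty$ lies above only finitely many points of $M$, and this carries a description of $D$ over to our space. A diagonal choice of the sequences lets us carry descriptions back. The existence of sets of each class then comes from the ordinary Borel hierarchy of the Cantor set. As the examples are different, we do not recover the computations of \cite{Ko1,Ko2} for Talagrand's particular spaces.

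Several ingredients are borrowed. The use of a space with one non-isolated point, given by an almost disjoint family of closed discrete sets, is due to Talagrand \cite{Ta}, and Proposition \ref{proposition: fsd} adapts his result that such spaces are $\fsd$. The compact space in Section \ref{section: examples} is of Mrówka's type \cite{Mr}. Attaching convergent sequences so as to take care of a list of countable sets is the technique of the Kunen line \cite{JKR} and of van Douwen \cite{vD}; here it needs no transfinite recursion. Lemma \ref{lemma: substitution} is the familiar monotonicity of set operations, cf.\ the simple representations in \cite{Ko2}. For Banach spaces, complexity has been transferred from separable metrizable spaces by means of closed discrete sets in \cite{AAM,Av}.

\section{\texorpdfstring{$\F$}{F}-Borel sets}\label{section: sets}

The classes $\F_\gamma$ increase with $\gamma$. By induction on $\gamma$, each of them is stable under finite unions, finite intersections and continuous preimages. In particular, for odd $\gamma\ge3$, every set in $\F_\gamma$ is the intersection of a \emph{decreasing} sequence from $\F_{<\gamma}$. Also, if $Y_0$ is closed in $Y$, then a subset of $Y_0$ is in $\F_\gamma(Y_0)$ if and only if it is in $\F_\gamma(Y)$.

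\begin{remark}[Classical facts]\label{remark: classical}
We use two textbook theorems.
\begin{enumerate}[(i)]
\item $\Sigma^0_\gamma(\cantor)\neq\Pi^0_\gamma(\cantor)$ for all $1\le\gamma<\omega_1$ \cite[22.4]{Ke}. Now $\F_\gamma(\cantor)$ is $\Sigma^0_\gamma(\cantor)$ for even $\gamma$ and $\Pi^0_\gamma(\cantor)$ for odd $\gamma$, and $\F_{<\gamma}(\cantor)$ is contained in both. Hence $\F_\gamma(\cantor)\setminus\F_{<\gamma}(\cantor)\ne\emptyset$.
\item Every nonempty Borel subset of a Polish space is \emph{analytic}, by which we mean a continuous image of $\baire$ \cite[13.7]{Ke}.
\end{enumerate}
\end{remark}

An $\F$-Borel set is built from countably many closed sets, and the same operations can be applied to other closed sets. We record this precisely.

\begin{lemma}[Substitution]\label{lemma: substitution}
For each $H\in\F_\gamma(Y)$ there is a countable family $\mc C$ of closed subsets of $Y$ with the following property. Whenever a closed subset $F'$ of a space $Y'$ is given for each $F\in\mc C$, there is $H'\in\F_\gamma(Y')$ such that for all $y\in Y$ and $y'\in Y'$:
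\begin{enumerate}[(i)]
\item if $y\in H$ and $(\forall F\in\mc C)(y\in F\Rightarrow y'\in F')$, then $y'\in H'$;
\item if $y'\in H'$ and $(\forall F\in\mc C)(y'\in F'\Rightarrow y\in F)$, then $y\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma=1$ take $\mc C=\{H\}$. Otherwise $H$ is the union (intersection) of sets $H_k\in\F_{<\gamma}(Y)$, $k\in\omega$, which have such families $\mc C_k$ by induction. Put $\mc C=\bigcup_k\mc C_k$ and let $H'$ be the union (intersection) of the sets $H_k'$. Both (i) and (ii) pass to unions and intersections.
\end{proof}

\section{Spaces with one non-isolated point}\label{section: upper}

In this section, $M$ is a compact metrizable space and $D\subset M$. We consider a space $X=D\cup\{\infty\}$ in which the points of $D$ are isolated and which satisfies the following condition:
\begin{equation}\label{eq: star}
\parbox{0.82\textwidth}{for every neighborhood $V$ of $\infty$, the set $D\setminus V$ has only finitely many accumulation points in $M$, and none of them belongs to $D$.}\tag{$*$}
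\end{equation}
Since $D$ carries two topologies, closures are labelled by the space in which they are taken. Given a space $Y\supset X$ and a point $y\in Y\setminus\{\infty\}$, put
\[ \Phi(y):=\bigcap\left\{\overline{U\cap D}^{M} \;\middle|\; U\text{ is open in }Y,\ y\in U\right\}\subset M. \]

\begin{lemma}\label{lemma: Phi}
If $y\in D$, then $\Phi(y)=\{y\}$. If $y\in Y\setminus X$, then $\Phi(y)$ is a finite, possibly empty, subset of $M\setminus D$.
\end{lemma}
\begin{proof}
The first claim holds because $y$ is isolated in $X$. For $y\in Y\setminus X$, take disjoint open sets $U\ni y$ and $V\ni\infty$ in $Y$. Removing any one point of $D$ from $U$ leaves an open neighborhood of $y$. So every point of $\Phi(y)$ is an accumulation point in $M$ of the set $U\cap D\subset D\setminus V$, and \eqref{eq: star} applies.
\end{proof}

\begin{proposition}[Upper estimate]\label{proposition: upper}
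If $D\in\F_\gamma(M)$, then $X$ is an absolute $\F_\gamma$ space.
\end{proposition}
\begin{proof}
Fix $Y\supset X$. For $B\subset M$ put
\[ B^*:=\{\infty\}\cup\{y\in Y\setminus\{\infty\}\mid \Phi(y)\cap B\ne\emptyset\}. \]
By Lemma \ref{lemma: Phi} we have $D^*=X$. It is therefore enough to show that $B\in\F_\gamma(M)$ implies $B^*\in\F_\gamma(Y)$.

Let $B$ be closed and $y\notin B^*$. By compactness of $B$, some open $U\ni y$ satisfies $\overline{U\cap D}^M\cap B=\emptyset$. Then $U\setminus\{\infty\}$ is a neighborhood of $y$ disjoint from $B^*$. Hence $B^*$ is closed.

For any sets $B_n$ we have $(\bigcup_nB_n)^*=\bigcup_nB_n^*$. If the sets $B_n$ decrease, then also $(\bigcap_nB_n)^*=\bigcap_nB_n^*$, because each $\Phi(y)$ is finite. The claim follows by induction on $\gamma$.
\end{proof}

In the Čech--Stone compactification the estimate no longer depends on the class of $D$.

\begin{proposition}\label{proposition: fsd}
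If $D$ is an analytic subset of $M$, then $X\in\fsd(\beta X)$.
\end{proposition}
\begin{proof}
Let $f:\baire\to M$ be continuous with range $D$, and choose any map $g:D\to\baire$ with $f\circ g=\mathrm{id}_D$. For $s\in\omega^{<\omega}$ let $D_s:=\{d\in D\mid g(d)\text{ extends }s\}$. We show that
\[ X=\bigcap_{n\in\omega}\Big(\{\infty\}\cup\bigcup_{s\in\omega^n}\overline{D_s}^{\beta X}\Big). \]
The inclusion $\subset$ is clear. Suppose that $y\ne\infty$ and that for each $n$ we have $y\in\overline{D_{s_n}}^{\beta X}$ with $s_n\in\omega^n$. Take an open $U\ni y$ whose closure misses $\infty$. The sets $U\cap D_{s_n}$ are clopen in $X$, and $y$ lies in the closure of each of them. Disjoint clopen subsets of $X$ have disjoint closures in $\beta X$, so any two of the sets $D_{s_n}$ meet. Thus all $s_n$ are initial segments of a single $\sigma\in\baire$.

Given an open $W\ni y$, pick $d_n\in W\cap D_{s_n}$. Then $g(d_n)\to\sigma$, so $d_n=f(g(d_n))\to f(\sigma)$ in $M$. This shows that $f(\sigma)\in\Phi(y)\cap D$, where $\Phi$ is computed in $Y=\beta X$. By Lemma \ref{lemma: Phi}, $y\in X$.
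\end{proof}

\section{The spaces \texorpdfstring{$X_A$}{X(A)} and their complexity}\label{section: examples}

\subsection{The construction and the lower estimate}

Fix a nonempty set $A\subset\cantor$ and put
\[ M:=\cantor\times\cantor,\qquad D:=A\times\cantor. \]
The second coordinate will serve as a code. There are continuum many countable families of countable subsets of $D$, so we can list them all as $\mc S_c$, $c\in\cantor$. For each $p=(a,c)\in M\setminus D$ we choose a set $E_p\subset D$ such that
\begin{enumerate}[(E1)]
\item each neighborhood of $p$ in $M$ contains all but finitely many points of $E_p$;
\item $E_p\cap S$ is infinite whenever $S\in\mc S_c$ and $p\in\overline S^M$.
\end{enumerate}
If no $S\in\mc S_c$ has $p$ in its closure, take $E_p=\emptyset$. Otherwise arrange all such sets $S$ in a sequence $(S_k)_{k\in\omega}$ in which each occurs infinitely often. Fix a compatible metric on $M$, pick $e_k\in S_k$ at distance less than $2^{-k}$ from $p$, and put $E_p:=\{e_k\mid k\in\omega\}$. Then (E1) is clear, and (E2) holds because $e_k\to p$ while $e_k\neq p$.

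Let $L$ be the set $M$ with a new topology: the points of $D$ are isolated, and the basic neighborhoods of $p\in M\setminus D$ are the sets $\{p\}\cup E$ with $E$ cofinite in $E_p$. By (E1) this topology is finer than that of $M$, so it is Hausdorff. It is locally compact, since the sets $\{p\}\cup E_p$ are compact and open.

\begin{definition}
Let $K:=L\cup\{\infty\}$ be the one-point compactification of $L$. We define $X_A$ as the subspace $D\cup\{\infty\}$ of $K$, and $cX_A$ as its closure in $K$.
\end{definition}

If $V$ is a neighborhood of $\infty$ in $X_A$, then $D\setminus V$ lies in a compact subset of $L$. It is therefore covered by a finite set and finitely many sets $E_p$. By (E1), \emph{the space $X_A$ satisfies \eqref{eq: star}}.

\begin{proposition}[Lower estimate]\label{proposition: lower}
If $X_A\in\F_\gamma(cX_A)$, then $A\in\F_\gamma(\cantor)$.
\end{proposition}
\begin{proof}
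We have $H:=X_A\in\F_\gamma(K)$. Let $\mc C$ be the family of closed subsets of $K$ given by Lemma \ref{lemma: substitution}, and let $H'\in\F_\gamma(M)$ be the set obtained from the substitution
\[ F':=\overline{F\cap D}^M,\qquad F\in\mc C. \]
For each $F\in\mc C$ choose a countable set $S_F\subset F\cap D$ with $\overline{S_F}^M=F'$. Fix $c\in\cantor$ such that $\mc S_c=\{S_F\mid F\in\mc C\}$. We claim that
\[ A=\{a\in\cantor\mid (a,c)\in H'\}, \]
which proves the proposition. Let $p=(a,c)$; we apply Lemma \ref{lemma: substitution} with $y=y'=p$.

Suppose that $a\in A$. Then $p\in D\subset H$, and $p\in F$ implies $p\in F'$. So $p\in H'$ by (i).

Suppose that $a\notin A$. If $p\in F'$, then $E_p\cap S_F$ is infinite by (E2), so $p\in\overline{S_F}^K\subset F$. Since $p\notin H$, we get $p\notin H'$ from (ii).
\end{proof}

\subsection{Absolute complexity of \texorpdfstring{$X_A$}{X(A)}}

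\begin{theorem}\label{theorem: transfer}
Let $A\subset\cantor$ be a nonempty analytic set. Then $X_A$ is an $\fsd$ space, and for every $1\le\gamma<\omega_1$,
\[ A\in\F_\gamma(\cantor)\iff X_A\text{ is an absolute $\F_\gamma$ space}\iff X_A\in\F_\gamma(cX_A). \]
\end{theorem}
\begin{proof}
The set $D=A\times\cantor$ is analytic, so $X_A$ is an $\fsd$ space by Proposition \ref{proposition: fsd}. If $A\in\F_\gamma(\cantor)$, then $D\in\F_\gamma(M)$, and $X_A$ is an absolute $\F_\gamma$ space by Proposition \ref{proposition: upper}. This implies $X_A\in\F_\gamma(cX_A)$, and Proposition \ref{proposition: lower} closes the circle.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.14]{Ko1}}]\label{theorem: main}
Let $\alpha$ be an even ordinal with $4\le\alpha<\omega_1$. Then some $\fsd$ space $T_\alpha$ is an absolute $\F_{\alpha+1}$ space but not an absolute $\F_\alpha$ space.
\end{theorem}
\begin{proof}
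By Remark \ref{remark: classical} there is a set $A\in\F_{\alpha+1}(\cantor)\setminus\F_\alpha(\cantor)$, and it is analytic. Put $T_\alpha:=X_A$ and apply Theorem \ref{theorem: transfer}.
\end{proof}

\begin{remark}
If $A$ is analytic and not Borel (see \cite[14.2]{Ke}), then by Theorem \ref{theorem: transfer} the $\fsd$ space $X_A$ is not $\F$-Borel in $cX_A$. This is Talagrand's theorem.
\end{remark}

\subsection{Prescribing both complexities}

As in \cite{Ko1}, the ordinary complexity can be raised by adding a metrizable summand. This requires the absoluteness of separable metrizable spaces \cite[Theorem 2.3]{Ko1}, which is deduced there from \cite{HS}. For completeness we give a direct proof, along the lines of the arguments for hereditarily Lindelöf spaces in \cite{KK,Ko2}. It plays no role in Theorem \ref{theorem: main}.

\begin{lemma}\label{lemma: metrizable}
Every separable metrizable $\F_\gamma$ space $Z$ is an absolute $\F_\gamma$ space.
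\end{lemma}
\begin{proof}
For $\gamma=1$ or $2$ the space $Z$ is compact or $\sigma$-compact, respectively, and the claim is clear. Let $\gamma\ge3$, $Z\in\F_\gamma(cZ)$ and $Z\subset Y$; unlabelled closures are taken in $Y$. Apply Lemma \ref{lemma: substitution} to $H:=Z\subset cZ$ with $F':=\overline{F\cap Z}$, obtaining $\mc C$ and $H'\in\F_\gamma(Y)$. By (i), $Z\subset H'$.

Let $\mc L$ be a countable family of closed subsets of $Z$, stable under finite intersections, which contains $Z$, the sets $F\cap Z$ for $F\in\mc C$, and the complements of the members of a countable base of $Z$. For $P,Q\in\mc L$, the Lindelöf space $Z\setminus(P\cap Q)$ is disjoint from $\overline P\cap\overline Q$. By regularity it is covered by countably many closed subsets of $Y$ which miss $\overline P\cap\overline Q$. Their union together with $\overline{P\cap Q}$ is an $F_\sigma$ set $N_{P,Q}\supset Z$ such that $N_{P,Q}\cap\overline P\cap\overline Q\subset\overline{P\cap Q}$. It suffices to show that
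\[ Z=H'\cap\overline Z\cap\bigcap_{P,Q\in\mc L}N_{P,Q}. \]
Let $y$ belong to the right-hand side. The family $\mc L_y:=\{P\in\mc L\mid y\in\overline P\}$ contains $Z$, omits $\emptyset$ and is stable under finite intersections. So there is a point $x\in\bigcap_{P\in\mc L_y}\overline P^{cZ}$. For $F\in\mc C$, $y\in F'$ implies $x\in F$. Hence $x\in Z$ by (ii), and so $x\in P$ for every $P\in\mc L_y$. If $x\ne y$, take a member $W$ of the base with $x\in W$ and $y\notin\overline W$. Then $Z\setminus W\in\mc L_y$, contradicting $x\in W$. Thus $y=x\in Z$.
\end{proof}

The following result was obtained in \cite{Ko1} for odd $\alpha$ and in \cite{Ko2} in general.

\begin{corollary}\label{corollary: two ordinals}
Whenever $3\le\xi\le\alpha<\omega_1$, there is a space with complexity $\F_\xi$ and absolute complexity $\F_\alpha$.
\end{corollary}
\begin{proof}
Choose $A\in\F_\alpha(\cantor)\setminus\F_{<\alpha}(\cantor)$ and $Z\in\F_\xi(\cantor)\setminus\F_{<\xi}(\cantor)$, and let $X:=X_A\oplus Z$. Let $cZ$ be the closure of $Z$ in $\cantor$.

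The space $X$ is $\F_\xi$ in $\beta X_A\oplus cZ$. If $X$ is an $\F_\gamma$ space, then so is its closed subspace $Z$. Lemma \ref{lemma: metrizable} then gives $Z\in\F_\gamma(\cantor)$, so $\gamma\ge\xi$.

Both summands are absolute $\F_\alpha$ spaces, by Theorem \ref{theorem: transfer} and Lemma \ref{lemma: metrizable}, and hence so is $X$. If $X$ is $\F_\gamma$ in $cX_A\oplus cZ$, then $X_A\in\F_\gamma(cX_A)$, so $\gamma\ge\alpha$ by Proposition \ref{proposition: lower}.
\end{proof}

\end{document}
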